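\documentclass[12pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\kl}{\mathrm{kl}}
\newcommand{\ve}{\varepsilon}
\allowdisplaybreaks

\begin{document}
\title{Mediation under Public Scrutiny}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
I characterize the payoffs that a mediator can sustain among patient players in a repeated game with any number of long-lived and short-lived players, and with both public and private signals. Suppose that undetectable deviations are unprofitable and that some full-support distribution of recommendations is obeyed by the short-lived players. Under a full-dimension condition, the set of communication equilibrium payoffs converges to a convex set defined by one-period programs. Moral hazard then costs nothing in efficiency, even when deviations cannot be attributed to anyone. Punishment, however, is limited by relative entropy: the mediator can use short-lived players against their own interest only while it accumulates evidence faster than the public does.
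\end{abstract}

\section{Introduction}

The benchmark for repeated moral hazard is the theorem of \citet{FL94}, which computes the limit of perfect public equilibrium payoffs in games with long-lived and short-lived players. The limit is typically inefficient. \citet{Vong} shows that a mediator who sends private messages removes the inefficiency in a trade game with one seller and binary output. He leaves open whether the gains extend to more general games. The obstacle is filtering: short-lived players see the whole public record and use it to infer what the mediator is hiding.

I answer this question by characterizing the entire limit set. The stage game is finite and has any number of players of each kind. Monitoring may be public, private, or both, and need not have full support. There are two assumptions. Some full-support distribution of recommendations is obeyed by the short-lived players, and a long-lived player loses from any deviation that is statistically invisible.

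My main result identifies a convex set that contains all communication equilibrium payoffs at every discount factor. Each of its interior points is the payoff of a sequentially rational equilibrium when the long-lived players are patient. On the efficient side, the only restriction is that short-lived players best respond. In particular, a single long-lived player approaches his mixed-action Stackelberg payoff, and several long-lived players cooperate without pairwise identifiability.

The other side of the set has a different form. A mediator who suspects a deviation can recommend actions that the short-lived players would refuse if they knew the circumstances. They comply as long as the public record has a more likely innocent explanation. The mediator knows the recommendations, so it learns about a deviation at one rate, while the public learns about the punishment at another. Both rates are relative entropies, and a punishment can last only if the first is at least the second. A further bound arises because a long-lived player may see enough to track his own promised utility. These two bounds complete the characterization. In an example, the lowest equilibrium payoff solves a transcendental equation, and it rises when a signal is made public.

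The proof solves the filtering problem without computing posteriors. The mediator moves along a hidden ladder of regimes. Every rung satisfies an exponential moment inequality, and these inequalities telescope. As a result, the rungs at which a short-lived player would disobey are exponentially unlikely after \emph{every} public history.

\paragraph{Related literature.} \citet{RT04} characterize communication equilibrium payoffs of undiscounted games with only long-lived players. I use their notions of similar deviations and joint rationality, and my formula reduces to theirs when there are no short-lived players. With discounting, \citet{Tomala09} characterizes the limit of a recursive class of communication equilibria. A working paper of \citet{Sugaya17} studies the unrestricted discounted limit with long-lived players. I have not been able to compare its hypotheses with mine, and I claim no priority for that special case. \citet{SW17,SW23} bound payoffs through games in which the mediator alone observes the outcomes, where short-lived players would have no record to filter. Folk theorems with communication include \citet{Compte98}, \citet{KM98}, and \citet{Aoyagi05}. To my knowledge, no earlier paper characterizes the limit for general games in which short-lived players observe a public record, or contains the two bounds below.

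Several ingredients are borrowed. The hidden ladder comes from \citet{Vong}. His ladder keeps beliefs exactly constant, and mine only bounds them. Scores about which a player learns nothing appear in \citet{FGHS} and \citet{Rahman14,RahmanWP}, and my detectability assumption follows \citet{Rahman12}. Rare regimes that explain away suspicious histories are used by \citet{Sugaya22}, and resemble the commitment types of \citet{FL92}. Relative entropy enters the reputation bounds of \citet{Gossner11}, and \citet{GT07} obtain an entropy formula for the minmax of an unmediated team. The passage from half-spaces to equilibria is that of \citet{FLM} and \citet{FL94}.

\section{Payoff bounds under a public record}\label{sec:bounds}

Periods are $t=0,1,\dots$. There is a nonempty set $I$ of long-lived players with discount factor $\delta$. There is also a possibly empty set $S$ of short-lived roles, each filled by a new player in every period. Players simultaneously choose actions $a_i\in A_i$ and receive expected payoffs $u_i(a)$. A signal profile $y=(y_0,(y_i)_{i\in I\cup S})\in Y$ is then drawn from $p(\cdot\mid a)$. All these sets are finite. The signal $y_i$ is private to player $i$. The signal $y_0$ is seen by everyone, including the mediator and all future short-lived players, and each of its values is possible under some $a$. For $\mu\in\Delta(A)$, let $q_\mu$ be the induced distribution of $y_0$.

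In each period, the mediator privately recommends actions and afterwards collects reports of the private signals. A \emph{device} maps past recommendations, public signals, and reports into $\Delta(A)$. It is a \emph{communication equilibrium} (CE) if obeying and reporting truthfully is a Nash equilibrium. By the revelation principle \citep{Forges86,Myerson86}, other message spaces yield no additional payoffs. Short-lived players are indifferent among reports.

Let $u(a)\in\R^n$ list the payoffs of the long-lived players and of any chosen subset of the short-lived roles. The payoff vector of a device is $(1-\delta)\E[\sum_t\delta^tu(a_t)]$. The distributions that short-lived players obey form the polytope
\[
\cC:=\Bigl\{\mu\in\Delta(A):\ \sum_{a_{-j}}\mu(a)\bigl[u_j(a)-u_j(a_j',a_{-j})\bigr]\ge0\ \text{ for all }j\in S,\ a_j,\ a_j'\Bigr\}.
\]
The feasible set is $\cF:=u(\cC)$.

\begin{assumption}\label{as:support}
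$\cC$ contains a distribution $\mu^\circ$ with full support.
\end{assumption}

With one short-lived role, this says that none of her actions is weakly dominated.

A \emph{plan} of a long-lived player $i$ consists of an action and a rule for reporting as a function of $(y_0,y_i)$. It is \emph{honest} at the recommendation $a_i$ if it plays $a_i$ and reports truthfully after every $(y_0,y_i)$ that is possible under $a_i$. A \emph{deviation} $d$ assigns a lottery over plans to each recommendation. It is \emph{dishonest} if it sometimes uses a plan that is not honest. When $a$ is recommended and $i$ alone uses $d$, let $u_i^d(a)$ be his payoff and let $p^d(\cdot\mid a)$ be the distribution of the public signal and the reports. When recommendations are drawn from $\mu$, write $\E_\mu$ and $\E^d_\mu$ for expectations under obedience and under $d$, and $q^d_\mu$ for the distribution of $y_0$ under $d$.

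\begin{assumption}\label{as:detect}
If $d$ is a dishonest deviation of $i\in I$ with $p^d=p$, then $u_i^d(a)\le u_i(a)$ for all $a$, with strict inequality for some $a$.
\end{assumption}

This holds whenever every dishonest deviation is detectable at some action profile. Under public monitoring, individual full rank at a single profile suffices. Nothing is assumed about telling deviators apart. Both assumptions are maintained throughout.

The first bound compares two measures of evidence. Let $\KL$ denote relative entropy, in natural logarithms, and define
\[
c^d(\mu):=\sum_a\mu(a)\,\KL\bigl(p^d(\cdot\mid a)\,\|\,p(\cdot\mid a)\bigr)\in[0,\infty],
\qquad
\varphi(r):=\min_{\nu\in\cC}\KL(r\,\|\,q_\nu).
\]
The first is the rate at which the mediator gathers evidence of the deviation $d$. The second is the rate at which public signals with distribution $r$ refute their best explanation in $\cC$. The function $\varphi$ is convex and finite. Call deviations $(d_i)_{i\in J}$ of the players in $J\subseteq I$ \emph{similar} if they all induce the same $p^{d_i}$, which I then write as $p^d$. For nonzero $\alpha\in\R^I_+$ with support $J$, set
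\begin{equation}\label{eq:ell}
\ell(\alpha):=\sup_{(d_i)_{i\in J}\text{ similar}}\ \inf\Bigl\{\sum_{i\in J}\alpha_iu_i^{d_i}(\mu):\ \mu\in\Delta(A),\ \varphi(q^d_\mu)\le c^d(\mu)\Bigr\}.
\end{equation}
Without the inequality constraint, this is the joint rationality level of \citet{RT04}. The constraint holds for every $\mu\in\cC$, because $\KL(q^d_\mu\|q_\mu)\le c^d(\mu)$.

The second bound concerns what a player knows about his own prospects. A \emph{scheme} for $i\in I$ is a pair $(\mu,x_i)$ with $x_i:A\times Y\to\R$. It is \emph{incentive compatible} if $\E^d_\mu[u_i+x_i]\le\E_\mu[u_i+x_i]$ for all $d$, and \emph{strictly} so if the inequality is strict for all dishonest $d$. Player $i$ observes $o_i:=(a_i,y_0,y_i)$, so he perceives the transfer as $\bar x_i:=\E_\mu[x_i\mid o_i]$. For $\theta>0$, let $m_i(\theta)$ be the infimum of $\E_\mu[u_i+x_i]$ over incentive compatible schemes such that, for some $\nu\in\cC$,
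\begin{equation}\label{eq:m}
\E_\mu\bigl[e^{-\theta\bar x_i}\one\{y_0\}\bigr]\le q_\nu(y_0)\qquad\text{for every }y_0.
\end{equation}
Here $\one\{y_0\}$ indicates that the public signal equals $y_0$. Recursive methods would require $x_i\ge0$. Condition \eqref{eq:m} permits negative transfers as long as no public signal makes them too likely. Set $m_i:=\sup_{\theta>0}m_i(\theta)$ and
\begin{equation}\label{eq:Q}
\cQ:=\Bigl\{v\in\cF:\ \sum_{i\in I}\alpha_iv_i\ge\ell(\alpha)\text{ for all }\alpha,\quad v_i\ge m_i\text{ for all }i\in I\Bigr\}.
\end{equation}
This set is compact and convex, and it depends only on the stage game.

\begin{proposition}\label{prop:bound}
For every $\delta\in(0,1)$, every CE payoff vector lies in $\cQ$.
\end{proposition}

For the first bound, let a player repeat a deviation forever. The public history is a function of the mediator's history, so it cannot be more surprising than the latter. Yet each public signal is predicted, in equilibrium, by some $q_\nu$ with $\nu\in\cC$. This gives the constraint in \eqref{eq:ell}. For the second bound, I apply a recursive argument to the exponential certainty equivalent of a player's continuation payoff, conditional on the public history. All proofs are in Appendix~\ref{app:proofs}.

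\section{Mediated payoffs in the patient limit}\label{sec:main}

The bounds are attained under a demanding solution concept, due to \citet{GM07} and used by \citet{Vong}.

\begin{definition}
A device and a strategy profile form a \emph{strong sequential communication equilibrium} (SSCE) if the strategies are optimal at every information set, under beliefs that are limits of those generated by the same device and completely mixed strategies converging to the profile.
\end{definition}

\begin{theorem}\label{thm:main}
Every $v$ in the interior of $\cQ$ is an SSCE payoff vector for all $\delta$ sufficiently close to one. Hence, if $\cQ$ has nonempty interior, the sets of CE and SSCE payoff vectors both converge to $\cQ$ in the Hausdorff distance as $\delta\to1$.
\end{theorem}

If only the payoff of a single long-lived player is recorded, the interiority condition can be dropped. In that case $\cQ$ is an interval that contains a static Nash payoff.

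The formula simplifies in several cases. Let $\underline u_i:=\min_{\mu_{-i}\in\Delta(A_{-i})}\max_{a_i}u_i(a_i,\mu_{-i})$ be the correlated minmax, in which short-lived players face no incentive constraints.

\begin{corollary}\label{cor}
\begin{enumerate}
\item[(i)] Fix a static Nash equilibrium. Then $\cQ$ contains every $v\in\cF$ that gives each long-lived player at least his payoff in that equilibrium.
\item[(ii)] If $S$ is empty or $y_0$ is constant, then $v\in\cF$ lies in $\cQ$ if and only if $\sum_i\alpha_iv_i\ge\min_a\sum_i\alpha_iu_i^{d_i}(a)$ for all $\alpha$ and all similar deviations of the players in its support.
\item[(iii)] If $y_0=a$ and there are no private signals, then $\cQ=\{v\in\cF:v_i\ge\underline u_i\text{ for all }i\in I\}$.
\item[(iv)] In the trade game of \citet{Vong}, with redundant effort levels removed, both assumptions hold and $\cQ=\cF$.
\end{enumerate}
\end{corollary}

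Part (i) answers the efficiency question. With one player of each kind, the maximum of $u_i$ on $\cC$ is the mixed-action Stackelberg payoff, with ties broken in the leader's favor. Part (ii) is the formula of \citet{RT04}, now with discounting and sequential rationality. Part (iii) shows that the restriction of punishments to short-run best replies in \citet{FKM} disappears under perfect monitoring. Part (iv) recovers Vong's main theorem.

I now outline the proof of Theorem~\ref{thm:main}. Fix a direction $\lambda$. It suffices to deliver $v$ over a block of $T$ periods using terminal transfers $X$ with $\lambda\cdot X\le\ve T$ on every path. Transfers that add up over periods give exact incentives and meet this budget with high probability. The task is to handle the remaining paths without upsetting anyone's incentives.

The mediator starts with recommendations in $\cC$ and a transfer whose conditional mean is the same after every public signal. If the budget is nevertheless drawn down, this has happened in a way that the public considers exponentially unlikely. The mediator then climbs a ladder. Higher rungs may recommend distributions outside $\cC$, and the top rung does not draw on the budget at all. Each rung satisfies an inequality like \eqref{eq:m}, so every further draw on the budget makes the hidden state still less likely. The bounds in \eqref{eq:Q} are what is needed for such rungs to exist.

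A long-lived player may see more than the public. The mediator therefore first runs a ladder that controls the budget as he perceives it, and keeps his incentives exact. If the true budget departs from his perception, he in turn considers this exponentially unlikely. Once that has happened for each player who matters, the mediator switches to a reserve ladder, which only needs to keep deviators from gaining.

Finally, later observations must not expose these states. With probability $1/T$, the mediator runs the reserve ladder as a drill, with full incentives. With probability $1/T$, it follows a random schedule of distributions in $\cC$. The drill explains whatever the long-lived players see, and the schedule explains whatever the public sees. Together they cost only a bounded amount per block.

\section{The limits of secret punishment}\label{sec:example}

Neither bound in \eqref{eq:Q} can be dropped. Consider a long-lived vendor who chooses one of two sites. A short-lived customer visits one of the sites or orders delivery. She gets $1$ if she finds the vendor, $0$ if she misses him, and $9/10$ from delivery. He earns $0$ if she misses him and $1$ otherwise. His site and her action are public. He also chooses whether to perform a useless chore that costs $1$. A binary signal indicates this choice correctly with probability $2/3$. The signal is either private to the current customer or public. Both assumptions hold, and I record only the vendor's payoff.

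Without a mediator, the vendor earns $1$. The customer never mixes between the two sites, so he can always secure a sale. His unconstrained minmax is $1/2$. Write $\kl(\pi,\pi')$ for the relative entropy between Bernoulli distributions, and let $\pi^*\approx0.647$ be the solution below $9/10$ of
\[
\kl(\pi^*,9/10)=\tfrac13\log2 .
\]

\begin{proposition}\label{prop:example}
Under either information structure, $\ell(1)=\pi^*$. If the chore signal is private, the limit payoff set is $[\pi^*,1]$. If it is public, the vendor's bound $m$ is at least $\log_3(5/2)\approx0.834$, so every CE gives him at least this amount.
\end{proposition}

A vendor who skips the chore gives the mediator evidence at rate $\frac13\log2$. The mediator spends it by sending customers to the wrong site more often than they would knowingly accept. When the chore signal is public, the vendor can follow his own standing, and the second bound raises his lowest payoff.

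\section{Concluding remarks}

With a mediator, the limit payoff set of a repeated game with short-lived players is again determined by one-period programs. The efficiency loss found by \citet{FL94} vanishes, and the public record constrains only how severely players can be punished.

The theorem does not cover games in which an undetectable deviation is profitable, games that violate Assumption~\ref{as:support}, or, in general, games in which $\cQ$ has empty interior. In the first case, a long-lived player faces myopic constraints of his own, conditional on information that differs from the public's. I do not know whether a one-period formula survives when there are several such observers.

\appendix

\section{Preliminaries: one-period incentives}\label{app:prelim}

The \emph{mixture} of schemes $(\mu^k,x_i^k)$ with weights $w_k$ is defined by $\mu=\sum_kw_k\mu^k$ and $\mu(a)x_i(a,y)=\sum_kw_k\mu^k(a)x_i^k(a,y)$. Its payoffs under obedience and under any deviation are the weighted averages of those of its components. A mixture of incentive compatible schemes is therefore incentive compatible, and strictly so if a component with positive weight is. By Jensen's inequality, for every real $\theta$,
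\begin{equation}\label{eq:mix}
\E_\mu\bigl[e^{\theta\bar x_i}\one\{y_0\}\bigr]\le\sum_kw_k\,\E_{\mu^k}\bigl[e^{\theta\bar x_i^k}\one\{y_0\}\bigr].
\end{equation}

Now let $x:A\times Y\to\R^n$. The scheme $(\mu,x)$ \emph{enforces} $v$ for $i$ if $\E_\mu[u_i+x_i]=v_i$ and, when $i\in I$, it is strictly incentive compatible. It \emph{caps} $i\in I$ at $v$ if $\E^d_\mu[u_i+x_i]\le v_i$ for all $d$. Enforcing implies capping.

\begin{lemma}\label{lem:enforce}
If $\mu$ has full support and $v\in\R^n$, there is an $x$ such that $(\mu',x)$ enforces $v$ for all players whenever $\mu'$ is close enough to $\mu$.
\end{lemma}

\begin{proof}
Strict incentive compatibility for $i$ is a finite system of strict linear inequalities in $x_i$, with one inequality for each recommendation and each plan that is not honest at it. Suppose it has no solution. By the theorem of the alternative, some nonzero nonnegative weights on these pairs make the changes in the signal distribution cancel at every $a$, while the weighted change in $u_i$ under $\mu$ is nonnegative. Scale the weights down and put the remaining probability on honest plans. The resulting deviation contradicts Assumption~\ref{as:detect}.

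So a solution exists, and it remains a solution near $\mu$. Adding a function of $a$ does not affect incentives, so I can arrange that $\E[u+x\mid a]=v$ for every $a$.
\end{proof}

\begin{lemma}\label{lem:secret}
Let $\mu$ have full support, and let $\lambda\in\R^n$ have $\lambda_k\ne0$ for some $k\in I$. Some scheme $(\mu,x)$ enforces $v$ for all players and satisfies
\[
\E_\mu[\lambda\cdot x\mid a_{-k},y_{-k}]=\lambda\cdot(v-u(\mu)),
\]
where $y_{-k}$ includes $y_0$.
\end{lemma}

\begin{proof}
Write $\omega=(a_{-k},y_{-k})$. Let $\Xi$ be the polyhedral cone of functions $\xi(a,y)$ such that $\E^d_\mu[\xi]\le\E_\mu[\xi]$ for all deviations of $k$. I claim that every function of $\omega$ equals $\E_\mu[\xi\mid\omega]$, almost surely, for some $\xi\in\Xi$.

Otherwise, some $r(\omega)$ that is not almost surely zero has $\E_\mu[r\xi]\ge0$ for all $\xi\in\Xi$. Since $\Xi$ contains all constants, $\E_\mu[r]=0$. By Farkas' lemma and full support, $rp=\kappa(p-p^d)$ for some $\kappa\ge0$ and some deviation $d$. Fix $\omega$ of positive probability and let $f(a_k):=\Pr(y_{-k}\mid a_k,a_{-k})$. Summing over $y_k$ gives
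\[
r(\omega)f(a_k)=\kappa\Bigl(f(a_k)-\sum_{a_k'}d(a_k'\mid a_k)f(a_k')\Bigr),
\]
where $d(a_k'\mid a_k)$ is the probability of playing $a_k'$ when $a_k$ is recommended. At a maximizer of $f$, the right side is nonnegative and $f>0$. Hence $r\ge0$, and so $r=0$, a contradiction.

Take $x$ from Lemma~\ref{lem:enforce}. Add to $x_k$ a function $\xi\in\Xi$ with $\lambda_k\E_\mu[\xi\mid\omega]=\E_\mu[\lambda\cdot x]-\E_\mu[\lambda\cdot x\mid\omega]$. This $\xi$ has mean zero and preserves strict incentive compatibility.
\end{proof}

\section{Proofs}\label{app:proofs}

\subsection{Proof of Proposition~\ref{prop:bound}}

Fix a CE with payoff vector $v$ and outcome distribution $P$.

\paragraph{Step 1.} Let $g$ be a public history of positive probability, and let $\nu_g$ be the conditional distribution of the current recommendations. Obedience of the short-lived players means that $\nu_g\in\cC$. Since $\cC$ is convex, $v\in\cF$.

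\paragraph{Step 2.} Fix $\alpha$ and similar deviations $(d_i)_{i\in J}$. If $i$ uses $d_i$ independently in every period, the mediator's history has a distribution $P'$ that does not depend on $i\in J$. Let $\mu_s$ be the distribution of $a_s$ under $P'$, and let $\mu:=(1-\delta)\sum_s\delta^s\mu_s$. No deviation is profitable, so $\sum_i\alpha_iv_i\ge\sum_i\alpha_iu_i^{d_i}(\mu)$. It remains to show that $\varphi(q^d_\mu)\le c^d(\mu)$, and for this I may assume that $c^d(\mu)<\infty$.

By the chain rule, the relative entropy of $P'$ with respect to $P$ over the first $t$ periods is $\sum_{s<t}c^d(\mu_s)$. It is at least the relative entropy of the public histories. Applying the chain rule to the latter,
\[
\sum_{s<t}c^d(\mu_s)\ \ge\ \sum_{s<t}\E_{P'}\Bigl[\KL\bigl(P'(y_{0s}=\cdot\mid g_s)\,\|\,q_{\nu_{g_s}}\bigr)\Bigr]\ \ge\ \sum_{s<t}\varphi(q^d_{\mu_s}),
\]
where $g_s$ is the public history before period $s$. The last step uses Step 1 and the convexity of $\varphi$. Multiply by $(1-\delta)^2\delta^{t-1}$, sum over $t\ge1$, and use convexity again. This yields the constraint, and hence $\sum_i\alpha_iv_i\ge\ell(\alpha)$.

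\paragraph{Step 3.} Fix $i\in I$ and $\theta>0$. Let $U(h)$ be $i$'s unnormalized continuation payoff at an on-path private history $h$, at the start of a period. For on-path public histories $g$, define
\[
K(g):=-\frac1\theta\log\E\bigl[e^{-\theta U(h)}\mid g\bigr],\qquad \underline K:=\inf_gK(g)>-\infty .
\]
Let $\mu^h$ be the distribution of the current recommendations given $h$. Let $V^h(a,y)$ be $i$'s expected continuation payoff from the next period under obedience, given $h$ and $a$, if the mediator records $y$. The device defines this for every $y$. Set $x^h:=\delta V^h-U(h)$. Deviating once and then obeying is unprofitable, so $(\mu^h,x^h)$ is incentive compatible. Its value is zero. Given $a$, the signals are independent of the past, so $\bar x^h(o_i)=\delta U(h,o_i)-U(h)$.

Mix these schemes with the weights $P(h\mid g)e^{-\theta U(h)+\theta K(g)}$, which sum to one. The mixture $(\mu,x)$ is incentive compatible and has value zero. By \eqref{eq:mix} and the concavity of $z\mapsto z^\delta$,
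\[
\E_\mu\bigl[e^{-\theta\bar x}\one\{y_0\}\bigr]
\le e^{\theta K(g)}\,\E\bigl[e^{-\theta\delta U(h,o_i)}\one\{y_0\}\mid g\bigr]
\le e^{\theta(K(g)-\delta\underline K)}q_{\nu_g}(y_0).
\]
Adding the constant $K(g)-\delta\underline K$ to $x$ therefore gives a scheme that satisfies \eqref{eq:m}. Thus $K(g)-\delta\underline K\ge m_i(\theta)$ for all $g$, and so $(1-\delta)\underline K\ge m_i(\theta)$. At the initial history, $(1-\delta)K=v_i$. Hence $v_i\ge m_i(\theta)$. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

I let devices make and remember private random draws. By Kuhn's theorem this adds no generality. A \emph{block} consists of a $T$-period device, whose recommendations have full support after every history, and a transfer $X\in\R^n$ that depends on the device's terminal history. It is \emph{admissible with value $v$} if
\begin{itemize}
\item the short-lived players, who see the block's public history, are willing to obey;
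\item obedience maximizes $\E[\sum_{t<T}\delta^tu_i(a_t)+X_i]$ for each $i\in I$; and
\item under obedience, $\E[\sum_{t<T}\delta^t(u(a_t)-v)+X]=0$.
\end{itemize}
Adding $(w-v)\sum_{t<T}\delta^t$ to $X$ changes the value to $w$. The main step is the following lemma, proved below.

\begin{lemma}\label{lem:block}
Let $v$ be interior to $\cQ$, let $\lambda$ be a unit vector, and let $\ve>0$. There is a $T$ such that, for all $\delta$ near one, some admissible block of length $T$ has value $v$ and satisfies $\lambda\cdot X\le\ve T$ on every path. The transfers are bounded uniformly in $\delta$.
\end{lemma}

Let $W$ be a closed ball in the interior of $\cQ$, with center $b$ and radius $R$. I claim that, for all $\delta$ near one, every $w\in W$ is the value of an admissible block with
\[
w':=w+(1-\delta)\delta^{-T}X\in W\qquad\text{on every path.}
\]
By compactness, it suffices to prove this for $w$ near any given $v\in W$. If $v$ is interior to $W$, use a one-period block with $\mu^\circ$ and the transfers of Lemma~\ref{lem:enforce}. If $v$ is on the boundary, let $\lambda$ be the outward normal. Apply Lemma~\ref{lem:block} at $v+2\ve\lambda$, with $\ve$ small, and shift the value to $w$. For $w$ near $v$ and $\delta$ near one, $(w-b)\cdot X\le-R\ve T/4$. Consequently,
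\[
|w'-b|^2\le R^2-(1-\delta)R\ve T/2+O((1-\delta)^2)\le R^2 .
\]
This proves the claim.

Starting from any $w\in W$, run the block for $w$, then the block for $w'$, and so on. The normalized payoff of a block plus $\delta^T\E[w']$ equals $w$, so the resulting payoff vector is $w$. Suppose that $w'$ were announced after each block. Admissibility and the one-deviation principle, applied block by block, would then make obedience optimal for everyone. It remains optimal without the announcements, so the device is a CE.

Let each player obey as long as he has not himself deviated, and otherwise play a best reply to the obedience of the others. Recommendations always have full support. Hence every feasible information set of a player has positive probability, given his own moves, when the others obey. Bayes' rule therefore determines his beliefs, and these beliefs are the limits of those under any vanishing trembles. Obedience is optimal where he has not deviated, because those information sets are on path. The profile is thus an SSCE. Every interior point of $\cQ$ lies in such a ball $W$. Convergence follows from Proposition~\ref{prop:bound} and the compactness and convexity of $\cQ$. \qed

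\medskip
It remains to prove Lemma~\ref{lem:block}. Fix $v$ and $\lambda$. Since $v$ is interior, all inequalities in \eqref{eq:Q} are strict. By Assumption~\ref{as:support}, some full-support $\mu^*\in\cC$ has $\lambda\cdot u(\mu^*)>\lambda\cdot v$.

If $\lambda_j\ne0$ for a short-lived role $j$, take $T=1$ and a scheme $(\mu^*,x)$ that enforces $v$. Add a mean-zero function to $x_j$ so that $\lambda\cdot x$ is constant. The constant is negative, which proves the lemma in this case. From now on, the support $J$ of $\lambda$ is contained in $I$.

\subsubsection*{Ladders}

A \emph{rung} consists of a scheme $(\mu,x)$, a \emph{meter} $z:A\times Y\to\R$, and a \emph{cover} $\nu\in\cC$, where $\mu$ and $\nu$ have full support. It \emph{passes at rate} $\theta$ if
\begin{equation}\label{eq:pass}
\E_\mu\bigl[e^{\theta z}\one\{y_0\}\bigr]\le q_\nu(y_0)\qquad\text{for every }y_0 .
\end{equation}
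A \emph{ladder} is a list of rungs $l=0,\dots,L$, with $L\ge0$, and rates $\theta_0,\dots,\theta_{L-1}>0$ such that
\begin{enumerate}
\item[(L1)] $\mu_l=\nu_l=\mu^*$ for $l\le1$;
\item[(L2)] rungs $l$ and $l+1$ both pass at rate $\theta_l$, for each $l<L$;
\item[(L3)] $z_L\le0$ everywhere.
\end{enumerate}

\begin{lemma}\label{lem:ladder}
\begin{enumerate}
\item[(a)] Each $i\in J$ has a ladder whose schemes enforce $v$ for all players and whose meters are $z_l=\E_{\mu_l}[\lambda\cdot x_l\mid o_i]$, with $z_l:=-1$ at impossible $o_i$. If $|J|\ge2$, this ladder has a single rung.
\item[(b)] There is a \emph{reserve ladder} whose schemes cap the players in $J$ at $v$ and enforce $v$ for the others, and whose meters are $z_l=\lambda\cdot x_l$.
\end{enumerate}
\end{lemma}

\begin{proof}
Transfers of players outside $J$ do not affect the meters, and Lemma~\ref{lem:enforce} supplies them. To build a ladder, it suffices to find three kinds of rung:
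\begin{itemize}
\item a \emph{bottom} rung with $\mu=\nu=\mu^*$ and $\E_\mu[z\mid y_0]<0$ for all $y_0$;
\item a \emph{top} rung with $z<0$ everywhere;
\item for each $\theta>0$, a \emph{middle} rung that satisfies \eqref{eq:pass} strictly.
\end{itemize}
Indeed, the bottom rung passes at all small rates, the top rung at all large rates, and each middle rung on an open interval around its rate. By compactness, a finite chain of overlapping intervals joins the small rates to the large ones. List the corresponding rungs, with the bottom rung twice, and choose the rates in the overlaps. In every case below, Lemma~\ref{lem:secret} with $\mu=\mu^*$ provides the bottom rung.

\paragraph{Part (a) when $|J|\ge2$.} Apply Lemma~\ref{lem:secret} with $\mu=\mu^*$ and some $k\in J\setminus\{i\}$. Since $o_i$ is a function of $(a_{-k},y_{-k})$, the meter is negative everywhere. This single rung is a ladder.

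\paragraph{Part (a) when $J=\{i\}$.} Here $\lambda_i=\pm1$. It suffices to find incentive compatible schemes $(\mu,x_i)$, not necessarily of full support, with
\begin{equation}\label{eq:slack}
\lambda_i\bigl(\E_\mu[u_i+x_i]-v_i\bigr)>0 .
\end{equation}
For the top rung I require $x_i=0$. For a middle rung I require \eqref{eq:pass} with $z=\lambda_i\bar x_i$ and some $\nu\in\cC$. To see that this suffices, mix in a small weight of a strictly incentive compatible scheme $(\mu^\circ,x_i^\circ)$ with $\lambda_ix_i^\circ\le0$, and mix $\nu$ with $\mu^\circ$ in the same proportion. This gives full support and strict incentives. It preserves \eqref{eq:slack}, and it preserves $\lambda_ix_i\le0$ or, by \eqref{eq:mix}, condition \eqref{eq:pass}. Then add a constant to $x_i$ to make the value $v_i$. This lowers the meter by a positive amount and makes the required inequalities strict.

Let $\lambda_i=-1$. The middle rungs exist because $m_i(\theta)<v_i$. For the top rung, let the others minmax $i$ while he best responds. By the minimax theorem, $\underline u_i=\max_d\min_\mu u_i^d(\mu)$. This is at most $\ell$ at the $i$th unit vector, and hence less than $v_i$.

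Let $\lambda_i=1$. For a stochastic matrix $D$ on $A_i$, let $D\mu^*$ be the distribution obtained from $\mu^*$ by passing $i$'s action through $D$. For the top rung, take $\mu=D\mu^*$ with $D$ maximizing $u_i(D\mu^*)$. For a middle rung, take $\mu=D\mu^*$ with $D$ maximizing the concave function
\[
u_i(D\mu^*)-\frac1\theta\KL(q_{D\mu^*}\,\|\,q_{\mu^*}).
\]
The distribution $q_\mu$ has full support, since otherwise moving $D$ toward the identity would raise the objective at an infinite rate. Set
\[
x_i:=\frac1\theta\log\frac{q_{\mu^*}(y_0)}{q_\mu(y_0)} .
\]
The first-order condition says that $\E_{D'\mu^*}[u_i+x_i]\le\E_\mu[u_i+x_i]$ for all $D'$. Reports do not affect $x_i$, and any deviation from $\mu$ produces some $D'\mu^*$. So the scheme is incentive compatible. Taking $D'$ to be the identity shows that its value is at least $u_i(\mu^*)+\theta^{-1}\KL(q_{\mu^*}\|q_\mu)>v_i$. Finally, \eqref{eq:pass} holds with equality for $\nu=\mu^*$.

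\paragraph{Part (b).} If $\lambda_k>0$ for some $k$, take a scheme $(\mu^*,x)$ that enforces $v$ and subtract a large constant from $x_k$. This single rung is a ladder.

Otherwise, $\alpha:=-\lambda\ge0$. Fix $\theta>0$. Let $\mathcal X$ be the set of triples $(\mu,(x_i)_{i\in J},\nu)$, with $\mu$ and $\nu\in\cC$ of full support, that satisfy \eqref{eq:pass} with $z=\lambda\cdot x$. For the top rung, replace \eqref{eq:pass} by $z\le0$. In the coordinates $(\mu,\mu x,\nu)$, the set $\mathcal X$ is convex. For a profile $d=(d_i)_{i\in J}$ of deviations, define
\[
f(d;\mu,x):=\sum_{i\in J}\alpha_i\,\E^{d_i}_\mu[u_i+x_i].
\]
This is affine in $d$, which ranges over a compact convex set, and affine in $(\mu,\mu x)$. By the minimax theorem of \citet{Sion58}, $\inf_{\mathcal X}\max_df=\max_d\inf_{\mathcal X}f$. I show that $\inf_{\mathcal X}f\le\ell(\alpha)$ for every $d$.

If $d$ is not similar, then $p^{d_i}(y\mid a)\ne p^{d_j}(y\mid a)$ for some $i,j,a,y$. Take $\mu=\nu=\mu^\circ$, and let $\alpha_ix_i=-\alpha_jx_j$ be a multiple of the indicator of $(a,y)$, with all other transfers zero. Then $z=0$, and $f$ is unbounded below.

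Suppose that $d$ is similar. The constraint set in \eqref{eq:ell} is convex and contains $\mu^\circ$. So it contains full-support distributions $\mu$ at which $\sum_i\alpha_iu_i^{d_i}(\mu)$ exceeds $\ell(\alpha)$ by arbitrarily little, if at all. Fix one, and take $x=z\lambda$ for a function $z$ to be chosen. Then $\lambda\cdot x=z$ and
\[
f=\sum_i\alpha_iu_i^{d_i}(\mu)-\E^d_\mu[z].
\]
For the top rung, take $z=0$. For a middle rung, choose a full-support $\nu\in\cC$ with $\KL(q^d_\mu\|q_\nu)$ close to $\varphi(q^d_\mu)$. For small $\epsilon>0$, let $\tilde p:=(1-\epsilon)p^d+\epsilon p$ and $\tilde q:=(1-\epsilon)q^d_\mu+\epsilon q_\mu$. Wherever $p(y\mid a)>0$, set
\[
\theta z(a,y):=\log\frac{\tilde p(y\mid a)}{p(y\mid a)}-\log\frac{\tilde q(y_0)}{q_\nu(y_0)} .
\]
Then \eqref{eq:pass} holds, whatever the values of $z$ elsewhere. If $p^d$ puts mass where $p$ does not, choose those values so large that $\E^d_\mu[z]\ge0$. Otherwise, $\theta\E^d_\mu[z]\to c^d(\mu)-\KL(q^d_\mu\|q_\nu)$ as $\epsilon\to0$. This limit is arbitrarily close to $c^d(\mu)-\varphi(q^d_\mu)\ge0$. In all cases, $\inf_{\mathcal X}f\le\ell(\alpha)$.

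Since $\ell(\alpha)<\sum_i\alpha_iv_i$, some element of $\mathcal X$ has $\sum_i\alpha_iV_i<\sum_i\alpha_iv_i$, where $V_i:=\max_{d_i}\E^{d_i}_\mu[u_i+x_i]$. Add $v_i-V_i$ to each $x_i$. The scheme now caps the players in $J$ at $v$, and the meter has fallen by a positive constant. This gives the middle and top rungs.
\end{proof}

\subsubsection*{Proof of Lemma~\ref{lem:block}}

Fix the ladders of Lemma~\ref{lem:ladder}. For each distribution and each cover that appears in them, fix transfers as in Lemma~\ref{lem:enforce}, and call these \emph{standard}. Let $M\ge1$ bound all of $|z|$, $|\lambda\cdot x|$, $|\lambda\cdot x-z|$, and $|u(a')+x(a,y)-v|$. Fix a small $\gamma>0$, take $T$ large, and set $\Delta:=\gamma T$. Constants below may depend on $\gamma$ but not on $T$ or $\delta$.

\paragraph{The device.} The mediator \emph{runs} a ladder as follows, starting on rung $0$. On rung $l$, it draws recommendations from $\mu_l$, records the transfer $x_l$, and adds up the meter $z_l$. This \emph{spell} ends when the sum reaches $\Delta$ or $-\Delta$. In the first case, a new spell starts on rung $l+1$; by (L3) this never happens on the top rung. In the second case, a new spell starts on rung $\max\{l-1,0\}$. A completed spell lasts at least $\Delta/M$ periods, so the block contains at most $k^*:=\lceil M/\gamma\rceil+|J|+1$ spells.

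At the outset, the mediator secretly selects one of the following modes.
\begin{itemize}
\item \emph{Ordinary}, with probability $1-2/T$. It runs the ladders of the players in $J$ in a fixed order. It leaves a ladder once the residuals $\lambda\cdot x-z$, summed since that ladder began, reach $\Delta$. After leaving the last of them, it runs the reserve ladder until the block ends.
\item \emph{Drill $s$}, with probability $1/T^2$ for each $s=0,\dots,T-1$. Before period $s$, it acts as in the ordinary mode but never leaves the last player's ladder. From period $s$ on, it runs the reserve ladder. It uses that ladder's distributions and meters, but records standard transfers.
\item \emph{Cover}, with probability $1/T$. It draws uniformly a sequence $(\nu^0,\dots,\nu^{T-1})$ of covers that changes value at most $k^*$ times. In period $t$, after the public history $g$, it recommends according to $\nu^t+\rho(g)$ and records the standard transfers for $\nu^t$. The correction $\rho(g)$ is defined below.
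\end{itemize}
With $x_t$ the transfer recorded in period $t$, set
\[
X:=\sum_{t<T}\delta^tx_t-MT\lambda\,\one\{\text{the mode is not ordinary}\}+X^0,
\]
where the constant vector $X^0$ makes the value equal to $v$. The last two terms do not depend on anyone's behavior. Let $P$ denote probabilities under obedience.

\paragraph{Incentives of short-lived players.} Fix a period $t$ and a public history $g=(y_{00},\dots,y_{0,t-1})$. Outside the cover mode, define the \emph{itinerary} to be the mode together with the ladders, rungs, and starting dates of all spells begun by period $t$. The number of itineraries is at most polynomial in $T$, and so is the number of sequences in the cover mode.

Fix an itinerary $\iota$, and let $\nu^s$ be the cover of the rung that it prescribes in period $s$. The event that $\iota$ and $g$ occur is at most as likely as the following event, computed for independent draws from the prescribed rungs. The public history is $g$, the meter sums to at least $\Delta$ in each spell that is followed by an upward move, and it sums to at least $-\Delta-M$ in every other spell. The other spells include the last spell of each ladder.

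Apply Markov's inequality and \eqref{eq:pass} to each spell. For a spell on rung $l$, use the rate $\theta_l$ if it is followed by an upward move, and the rate $\theta_{l-1}$ otherwise. Here $\theta_{-1}:=0$, and rung $0$ passes at rate zero by (L1). This gives
\[
P(\iota,g)\le\prod_{s<t}q_{\nu^s}(y_{0s})\ \prod_{\text{upward spells}}e^{-\theta_l\Delta}\prod_{\text{other spells}}e^{\theta_{l-1}(\Delta+M)} .
\]
The terms in $M$ contribute a bounded factor. Consider a ladder whose last spell is on rung $l$. The moves from $k$ to $k+1$ outnumber the reverse moves by one if $k<l$, and equal them otherwise. The terms in $\Delta$ for this ladder therefore multiply to
\[
\exp\bigl(-\Delta(\theta_0+\dots+\theta_{l-1})+\Delta\theta_{l-1}\bigr).
\]
This is at most one, and it is at most $e^{-\theta_0\Delta}$ if $l\ge2$.

Let $H_t$ be the event that the mode is not cover and the period-$t$ rung is at least $2$. Let $\Pi(g)>0$ be the probability of $g$ conditional on the cover mode, computed with $\rho=0$. Each itinerary's covers begin a sequence that the cover mode can draw. Summing over itineraries gives
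\begin{equation}\label{eq:hidden}
P(H_t,g)\le\beta_T\,\Pi(g)\qquad\text{for all }t\text{ and }g,
\end{equation}
where $\beta_T$ is a polynomial in $T$ times a decaying exponential.

Let $\mu^t$ denote the distribution used in period $t$. Define, by induction on $t$,
\[
\rho(g):=\frac{\E\bigl[(\mu^*-\mu^t)\one\{H_t,g\}\bigr]}{P(\text{cover},g)} .
\]
The coordinates of $\rho(g)$ sum to zero. I claim that $P(\text{cover},g)\ge(1-\frac1{2T})^t\,\Pi(g)/T$, which is at least $\Pi(g)/(2T)$. This holds at $t=0$. If it holds at $g$, then \eqref{eq:hidden} bounds each coordinate of $\rho(g)$ in absolute value by $2T\beta_T$. For large $T$, it follows that $\nu+\rho(g)\ge(1-\frac1{2T})\nu$ for every cover $\nu$, which carries the claim to the next period. Thus the corrected distributions are well defined, have full support, and converge uniformly to the covers as $T\to\infty$.

Outside the cover mode and $H_t$, (L1) gives $\mu^t=\mu^*$. The definition of $\rho$ then implies
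\[
\E\bigl[\mu^t\one\{g\}\bigr]=P(\text{not cover},g)\,\mu^*+\E\bigl[\nu^t\one\{\text{cover},g\}\bigr].
\]
So the distribution of recommendations given $g$ lies in $\cC$, and the short-lived players obey.

\paragraph{Incentives of long-lived players.} Let $B$ be the event that the mode is ordinary and the reserve ladder is used at some point in the block. Fix $i\in J$. I first show that $B$ is unlikely given any sequence of his observations.

Let $P^\circ$ be the distribution of play when the mediator acts as in the ordinary mode but never leaves the last player's ladder. Let $\sigma$ be the period in which the ordinary mode would start the reserve ladder. Under $P^\circ$, the distribution used in each period is a function of $i$'s past observations. If $|J|\ge2$, it is always $\mu^*$. If $J=\{i\}$, the rung is determined by meters that depend only on $o_i$. Hence, conditional on his observations $o^s$ in the first $s$ periods, the outcomes of those periods are independent.

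Consider the residuals of $i$'s ladder. When $|J|\ge2$, compute them in every period from his single rung. Conditional on $o^s$, they are independent, have mean zero, and are bounded by $M$. The event $\sigma=s$ requires them to sum to at least $\Delta$ over some interval of periods before $s$. By Hoeffding's inequality,
\[
P^\circ(\sigma=s,\,o^s)\le\zeta_T\,P^\circ(o^s),\qquad \zeta_T:=T^2e^{-\gamma^2T/(2M^2)} .
\]
From period $s$ on, the ordinary mode with $\sigma=s$ and drill $s$ both run the reserve ladder afresh. So, for each complete sequence $o^T$ of observations,
\[
P(\text{ordinary},\,\sigma=s,\,o^T)\le T^2\zeta_T\,P(\text{drill }s,\,o^T).
\]
Summing over $s$ gives $P(B\mid o^T)\le T^2\zeta_T$. The same bound holds conditional on any on-path private history $h$ and current recommendation $a_i$.

Player $i$ maximizes the expectation of $\sum_t\delta^t\Phi_t$, where $\Phi_t:=u_i+x_{it}-v_i$. Every scheme in use caps him at $v$. Thus, under any strategy, $\Phi_t$ has nonpositive expectation conditional on the mode and the past. Except on the reserve ladder in the ordinary mode, every scheme also enforces $v$ for him. There, obedience gives $\Phi_t$ conditional mean zero, and any plan that is not honest loses at least some $\eta>0$ conditional on the recommendation. For large $T$, the margin $\eta$ can be taken independent of $T$, because there are finitely many schemes apart from the vanishing corrections $\rho$.

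Take a pure strategy, and consider a pair $(h,a_i)$ at which it first uses a plan that is not honest. Let $\psi:=P(B\mid h,a_i)$. Switching to obedience from that point on raises the expected current term by at least $\eta(1-\psi)-2M\psi$. The expected later terms total at least $-MT\psi$ under obedience and at most zero under the original strategy. Since $\psi\le T^2\zeta_T$, the switch is strictly profitable for large $T$, whatever $\delta$ is. Hence obedience is optimal for $i\in J$. For $i\in I\setminus J$, every scheme enforces $v$, so obedience is optimal as well.

\paragraph{The bound on transfers.} Under obedience, the terms $u(a_t)+x_t-v$ have conditional mean zero except on the reserve ladder in the ordinary mode. Therefore $|X^0|\le2M+MT\,P(B)$, which is bounded in $T$. Outside the ordinary mode, the lump sum gives $\lambda\cdot X\le|X^0|$.

In the ordinary mode, consider a ladder with top rung $L$. A spell that is followed by an upward move adds at most $\Delta+M$ to the meter total, and so does the last spell. Every remaining spell adds at most $-\Delta$. The upward spells outnumber these remaining spells by at most $L$. The residuals total at most $\Delta+M$, and they are zero on the reserve ladder. So $\lambda\cdot x_t$ sums to at most $(L+2)\Delta$ plus a constant while this ladder is run. Discounting changes the total over the block by at most $MT(1-\delta^T)$. On every path, including those that follow deviations,
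\[
\lambda\cdot X\le\gamma T\sum_{\text{ladders}}(L+2)+MT(1-\delta^T)+\text{constant}.
\]
The ladders do not depend on $\gamma$. Choose $\gamma$ small, then $T$ large, and then $\delta$ near one. This gives $\lambda\cdot X\le\ve T$. \qed

\subsection{Proof of Corollary~\ref{cor}}

(i) The static Nash payoff lies in $\cQ$ by Proposition~\ref{prop:bound}. Within $\cF$, the constraints in \eqref{eq:Q} are lower bounds on the payoffs of long-lived players.

(ii) In either case, $\varphi(q^d_\mu)=0$ for all $d$ and $\mu$, so the constraint in \eqref{eq:ell} is vacuous. The scheme in which $i$ best responds to his minmaxing distribution, with $x_i=0$, satisfies \eqref{eq:m}. Hence $m_i\le\underline u_i$, and the bound $v_i\ge m_i$ is implied by the others.

(iii) Similar deviations of two or more players must be honest. For honest deviations, the constraint in \eqref{eq:ell} says that $\mu\in\cC$, so the resulting bound holds on all of $\cF$. For a dishonest deviation, $c^d(\mu)=\infty$ at every full-support $\mu$. On $\cF$, the bounds $\ell$ therefore reduce to $v_i\ge\underline u_i$. Any $\mu\in\cC$ is incentive compatible with $x_i=0$ when $y_0=a$ and $x_i$ very negative otherwise. Thus $m_i\le\min_{\mu\in\cC}u_i(\mu)$, which is again redundant.

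(iv) In the normal form of that game, the seller chooses an effort level for each trade. Call an effort level redundant if its cost and success probability are the same as those of a lottery over other levels. Such a level can be removed without affecting payoffs or incentives. After the removal, cost is strictly convex in the success probability. A dishonest deviation that preserves all success probabilities then weakly raises the expected cost in every trade, and strictly raises it in some. This is Assumption~\ref{as:detect}.

Each trade is the buyer's unique best reply when the seller works hardest in that trade and shirks in the others. Rejection is her unique best reply when he always shirks. This gives Assumption~\ref{as:support}, and it shows that $u(\cC)$ is Vong's set of feasible and individually rational payoffs. The seller's payoff is nonnegative and his static Nash payoff is zero, so (i) gives $\cQ=\cF$. \qed

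\subsection{Proof of Proposition~\ref{prop:example}}

Write $c^*:=\frac13\log2=\kl(1/3,2/3)$, and let $\pi$ denote the probability of a sale. Every $\nu\in\cC$ has $\pi\ge9/10$, and $\cF=[-1/10,1]$.

\paragraph{Step 1.} Consider the deviation that keeps the recommended site and never performs the chore. It earns $\pi$ and has $c^d(\mu)\le c^*$. If $\pi\le9/10$, then $\varphi(q^d_\mu)\ge\kl(\pi,9/10)$. The constraint in \eqref{eq:ell} thus forces $\pi\ge\pi^*$, so $\ell(1)\ge\pi^*$.

Conversely, take any deviation $d$. If it sometimes changes the site, then $c^d(\mu)=\infty$ at every full-support $\mu$, and the infimum in \eqref{eq:ell} is at most $1/2$. Otherwise, let $f$ be the probability that it skips a recommended chore, averaged over the two sites. Let $\mu$ always recommend the chore, choose the site uniformly, and send the customer to the right site with probability
\[
\pi:=\min\{9/10,\ \pi^*+2(1-f)(9/10-\pi^*)\}
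\]
and to the wrong site otherwise. The function $f\mapsto\kl(2/3-f/3,\,2/3)$ is convex, with value $c^*$ and slope $2c^*$ at $f=1$. Hence $c^d(\mu)\ge(2f-1)^+c^*$. Compare $q^d_\mu$ with the element of $\cC$ that has the same behavior of the vendor and sends the customer to the right site with probability $9/10$. Using the convexity of $\kl(\cdot,9/10)$,
\[
\varphi(q^d_\mu)\le\kl(\pi,9/10)\le(2f-1)^+c^* .
\]
So $\mu$ satisfies the constraint, and it holds the vendor to $\pi-(1-f)\le\pi^*$. Thus $\ell(1)=\pi^*$.

\paragraph{Step 2.} Let the chore signal be private. Take the above $\mu$ with $\pi=9/10$, which lies in $\cC$. Pay the vendor $1$ if the signal indicates the chore and $-2$ otherwise, and fine him heavily for a wrong site. This is incentive compatible. Since he does not see the signal, $\bar x=0$. Hence $m\le-1/10$ and $\cQ=[\pi^*,1]$, and Theorem~\ref{thm:main} applies.

\paragraph{Step 3.} Let the chore signal be public, and set $\theta=\log3$. Take any $(\mu,x,\nu)$ that is feasible in the definition of $m(\theta)$. The vendor observes the whole outcome, so $\bar x=x$ almost surely. Let $\tau$ be the probability that the chore is recommended. Let $P$ and $P^d$ be the distributions of $(a,y)$ under obedience and under the deviation that never performs the chore.

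Put $\tilde P:=2P^d-P$. This is the distribution under which the signal never indicates a recommended chore, so $\KL(\tilde P\|P)=\theta\tau$. Incentive compatibility gives $\E_{\tilde P}[x]\le\E_P[x]-2\tau$. Let $\tilde q$ be the distribution of $y_0$ under $\tilde P$. By \eqref{eq:m}, the random variable $e^{-\theta x}\,(P/\tilde P)\,(\tilde q/q_\nu)$ has mean at most one under $\tilde P$. Jensen's inequality then gives
\[
\theta\,\E_{\tilde P}[x]\ge\KL(\tilde q\,\|\,q_\nu)-\theta\tau .
\]
Let $\pi$ and $\pi_\nu\ge9/10$ be the sale probabilities under $\mu$ and $\nu$. The value of the scheme satisfies
\[
\pi-\tau+\E_P[x]\ \ge\ \pi+\frac{\kl(\pi,\pi_\nu)}{\theta}\ \ge\ -\frac1\theta\log\bigl(1-\pi_\nu+\pi_\nu e^{-\theta}\bigr)\ \ge\ \log_3\frac52 ,
\]
where the middle inequality minimizes over $\pi$. Proposition~\ref{prop:bound} completes the proof. \qed

\end{document}
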